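# Extending Partial Orders on Abelian-by-Nilpotent Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every partial order on an orderable abelian-by-nilpotent group extends to a total order, where all orders are invariant under multiplication on both sides. This answers Problem 3.20 in the list of Bludov, Glass, Kopytov and Medvedev. It contains the theorems of Malcev for nilpotent groups, of Kokorin for metabelian groups, and of Bludov and Lapshina, who assumed in addition that the commutator subgroup is nilpotent. The main ingredient is a positive form of the Ore condition: any two finitely supported probability measures on a nilpotent group become equal after each is convolved with a suitable finitely supported probability measure.

## 1 Introduction

Every partial order on a set extends to a total order (Szpilrajn 1930). On a group one asks that both orders be invariant under multiplication, and the conclusion can then fail, even if the group has many invariant total orders. The groups for which it holds are called $O^*$-*groups*. Torsion-free nilpotent groups and orderable metabelian groups are $O^*$-groups, while non-abelian free soluble groups of derived length three are not.

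This paper settles the case of *abelian-by-nilpotent* groups, which have an abelian normal subgroup with nilpotent quotient. The following example shows where the difficulty lies.

**Example 1.** Let $Q$ be an orderable group generated by $x$ and $y$. The wreath product $G=\mathbb Z\wr Q$ is orderable. Its base is the additive group of the group ring $\mathbb ZQ$, on which $Q$ acts by right multiplication. Let $a$ be the base element $1\in\mathbb ZQ$, and declare that
$$b=1+x\ \text{ is positive},\qquad c=1+y\ \text{ is negative}.$$
No total order agrees with both declarations, because $b$ and $c$ are sums of conjugates of $a$ and must share its sign. Yet the declarations generate a partial order unless a sum of conjugates of $b$ equals a sum of conjugates of $c$. So $G$ can be an $O^*$-group only if
$$(1+x)\gamma=(1+y)\delta \tag{1}$$
has a nonzero solution with nonnegative coefficients.

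If $Q$ is free on $x,y$, there is none. A solution would give a finite nonempty set of edges $\{q,xq\}$ and $\{q,yq\}$ of a tree in which every endpoint lies on two edges. If $Q$ is abelian, we may take $\gamma=1+y$ and $\delta=1+x$. If $Q$ is the Heisenberg group, in which $z=x^{-1}y^{-1}xy$ is central, that solution fails, but there is another:
$$(1+x)(1+y^{-1}+z^{-1}+yz^{-1})=(1+y)(x+y^{-1}+z^{-1}+xy^{-1}).\qquad\blacksquare$$

The same test applies with any two nonzero nonnegative elements of $\mathbb ZQ$ in place of $1+x$ and $1+y$. This leads to two questions.

**(Q.1)** Is every orderable abelian-by-nilpotent group an $O^*$-group?

**(Q.2)** In the group ring of a nilpotent group, do any two nonzero nonnegative elements have a nonzero common multiple with nonnegative multipliers?

The first is Problem 3.20 of Bludov, Glass, Kopytov and Medvedev (2009). We answer both affirmatively.

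For (Q.2), we construct many signed solutions of equations like (1), each positive in a limited sense. Some have positive leading terms in a prescribed direction, and others take positive values at a prescribed character. If no nonnegative solution existed, solutions of the first kind would produce a separating linear functional that transforms by a character. A solution of the second kind rules this out. For (Q.1), we show that a counterexample can be moved into an abelian normal subgroup with nilpotent quotient, where (Q.2) applies.

Section 2 gives the definitions. Section 3 treats elements of the abelian normal subgroup and answers (Q.2). Section 4 treats arbitrary elements and answers (Q.1). Section 5 describes limits to generalization, and Section 6 identifies the comparisons common to all extensions. Section 7 concludes. Proofs are in the Appendix.

### 1.1 Related Literature

Kokorin and Kopytov (1974) give an account of $O^*$-groups. It includes the criterion of Ohnishi (1950), the theorem of Malcev (1951) for torsion-free locally nilpotent groups, Kokorin's theorem for orderable metabelian groups, and the soluble counterexamples.

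Two earlier results come closest to ours. Mura and Rhemtulla (1974) showed that every maximal partial order on a torsion-free abelian-by-nilpotent group is *isolated*, meaning that an element with a positive power in the positive cone lies in that cone. Bludov and Lapshina (2003) answered (Q.1) for groups whose commutator subgroup is also nilpotent. We remove this hypothesis, which fails already for the wreath product of $\mathbb Z$ with the Heisenberg group.

Without signs, common multiples are classical, since the group algebra of a finitely generated torsion-free nilpotent group is a Noetherian domain. With nonnegative coefficients and infinite supports, Fritz (2021) showed that common multiples in $\ell^1$ characterize amenability. With finite supports, amenability is not enough: Guba (2021) showed that they fail to exist for the free metabelian group.

Our proof borrows several ideas. Testing positivity at positive characters and on leading terms is the pattern of the theorem of Einsiedler, Mouat and Tuncel (2003) on modules over commutative polynomial rings; see also Dong (2023). The use of order units for such questions goes back to Handelman (1985). Lemma 2 is a standard Artin–Rees argument (see McConnell and Robson 1987, Chapter 4). The abelian case of Lemma 5 adapts the geometric argument of Bieri and Strebel (1980). Its inductive step uses a commutator estimate that appears, for subsemigroups, in Benjamini, Finucane and Tessera (2012) and in Bodart, Ciobanu and Metcalfe (2024). Lemma 6 is the fixed ray property of nilpotent groups, due to Margulis (1966) and Conze and Guivarc'h (1974). We prove each lemma in the form we need.

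## 2 The Setting

Let $G$ be a group. We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$.

A **preorder** on $G$ is a reflexive and transitive relation $\le$ such that $x\le y$ implies $gxh\le gyh$ for all $g,h\in G$. It is determined by its **cone** $P=\{x:x\ge1\}$, and the cones are exactly the conjugation-invariant submonoids of $G$. We write $x<y$ if $x\le y$ and $y\not\le x$. A preorder is a **partial order** if it is antisymmetric, and is **total** if any two elements are comparable. One preorder **extends** another if it retains all of its weak comparisons and all of its strict comparisons.

The group is **orderable** if it has a total order, and is an **$O^*$-group** if every partial order extends to a total order. It is **locally abelian-by-nilpotent** if all its finitely generated subgroups are abelian-by-nilpotent.

### 2.1 Obstructions to Extension

For $a\in G$, let $S(a)$ be the set of nonempty products of conjugates of $a$. We say that $G$ has **no generalized torsion** if $1\notin S(a)$ for all $a\ne1$. This is necessary for orderability.

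Conjugation-invariant subsets commute as sets, so the smallest cone containing a cone $P$ and an element $a$ is $P\cup P\,S(a)$. Thus a choice of sign for $a$ commits us to the same sign on all of $S(a)$. Example 1 exploits this by giving opposite signs to two elements of $S(a)$. **Ohnishi's condition** excludes that possibility:
$$S(b)\cap S(c)\ne\varnothing\qquad\text{for all }a\in G\text{ and }b,c\in S(a). \tag{O}$$
Ohnishi (1950) showed that the $O^*$-groups are the groups without generalized torsion that satisfy (O). Our task is to verify (O).

## 3 Common Multiples: The Case of an Abelian Normal Subgroup

Let $A$ be an abelian normal subgroup of $G$, and put $Q=G/A$. Conjugation makes $A$ a right $\mathbb ZQ$-module, which we write exponentially. For $a\in A$, the set $S(a)$ consists of the elements $a^\alpha$, where $\alpha\in\mathbb ZQ$ is nonzero and has nonnegative coefficients.

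For any group $Q$, let $\mathbb R^+Q$ be the set of **nonzero** elements of $\mathbb RQ$ with nonnegative coefficients. We say that $Q$ has **positive common multiples** if for all $\alpha,\beta\in\mathbb R^+Q$ there are $\gamma,\delta\in\mathbb R^+Q$ with $\alpha\gamma=\beta\delta$.

**Theorem 1.** *Every nilpotent group has positive common multiples. If $\alpha$ and $\beta$ have integer coefficients, then $\gamma$ and $\delta$ can be chosen to have integer coefficients.*

If $G/A$ is nilpotent, this gives (O) for $a\in A$, because $a^{\alpha\gamma}=a^{\beta\delta}$ lies in both $S(a^\alpha)$ and $S(a^\beta)$.

### 3.1 Application: Convolutions and Product Sets

Normalizing total masses in Theorem 1, or passing to supports, gives the following.

**Corollary 1.** *Let $Q$ be a nilpotent group.*

1. *For any finitely supported probability measures $\mu,\nu$ on $Q$, there are finitely supported probability measures $\mu',\nu'$ with $\mu*\mu'=\nu*\nu'$.*
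2. *For any finite nonempty sets $U,V\subseteq Q$, there are finite nonempty sets $U',V'$ with $UU'=VV'$.*

## 4 The General Case

If $a\notin A$, its conjugates need not commute, and $S(a)$ is no longer described by a module. We handle this by choosing a maximal preorder that witnesses a failure of (O) and passing to the quotient on which it is a partial order. In that quotient, we show that $a$ must lie in a maximal abelian normal subgroup with nilpotent quotient.

**Theorem 2.** *Every locally abelian-by-nilpotent group satisfies* (O).

Theorem 2 assumes nothing about torsion or orderability. It yields our main result.

**Theorem 3.** *Let $G$ be locally abelian-by-nilpotent. Then every preorder on $G$ extends to a total preorder. Moreover, the following are equivalent:*

1. *$G$ is an $O^*$-group.*
2. *$G$ is orderable.*
3. *$G$ has no generalized torsion.*

The implication from (2) to (1) answers (Q.1).

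**Example 2.** If $B$ is torsion-free abelian and $Q$ is torsion-free nilpotent, the restricted wreath product $B\wr Q$ is orderable. By Theorem 3, all its subgroups are $O^*$-groups. Through the Magnus embedding, these include the groups $F/[F_k,F_k]$, where $F$ is free and $F_k$ is a term of its lower central series.

If $Q$ is non-abelian, the commutator subgroup of $\mathbb Z\wr Q$ is not nilpotent, since $(z-1)^n\ne0$ for every $n$ and every commutator $z\ne1$ of $Q$. So these groups lie outside the theorem of Bludov and Lapshina. $\blacksquare$

## 5 Limits of the Results

Nilpotence cannot be weakened to virtual nilpotence in Theorem 1.

**Example 3.** Let $s,t$ be involutions generating the infinite dihedral group. An element $(1+s)\gamma=(1+t)\delta$ is fixed by left multiplication by $s$ and by $t$, and hence by the whole group. As it has finite support, it is zero. Positive common multiples pass to quotients, so they also fail for the Klein bottle group, which is torsion-free. $\blacksquare$

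The extension of preorders does not survive central extensions or finite extensions.

**Example 4.** Let $H$ be the Heisenberg group of Example 1. Put $G=H\rtimes\mathbb Z/2$, where the involution inverts $x$ and $y$. Then $z$ is central and $G/\langle z\rangle$ is metabelian. The cone $\{z^n:n\ge0\}$ defines a partial order with $z>1$. In any total preorder, $x$ is equivalent to $1$ because it is conjugate to $x^{-1}$. Hence $z=[x,y]$ is equivalent to $1$, and the partial order has no total extension. $\blacksquare$

Orderability does not repair this. Mura and Rhemtulla (1974) give an orderable centre-by-metabelian group with a maximal partial order that is not isolated, and hence not total.

## 6 Comparisons Shared by All Extensions

Dushnik and Miller (1941) showed that a partial order on a set is the intersection of its total extensions. On a group, invariance can force further comparisons. The usual description of these for $O^*$-groups now applies to our class.

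**Corollary 2.** *Let $\le$ be a partial order on an orderable, locally abelian-by-nilpotent group. An element $x$ is strictly positive in every total order extending $\le$ if and only if some $y\in S(x)$ satisfies $y>1$.*

## 7 Conclusion

For abelian-by-nilpotent groups, generalized torsion is the only obstruction to extending partial orders. The reason is that nilpotent groups have positive common multiples, a property that many amenable groups lack. Our proof of this property uses separation and a fixed point theorem, and gives no bound on the supports of the multipliers. Such bounds would be of interest even for the Heisenberg group.

# Appendix

We use the following standard facts. Every subgroup of a finitely generated nilpotent group is finitely generated, and the torsion elements form a finite normal subgroup. The real group algebra of such a group is Noetherian (Hall 1954). A torsion-free nilpotent group is orderable, so its real group algebra has no zero divisors. All modules are right modules.

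## A Proof of Theorem 1

### A.1 Signed Solutions

**Lemma 1.** *Suppose that $N$ has positive common multiples.*

1. *For $\sigma_1,\dots,\sigma_k\in\mathbb R^+N$, there are $\tau_1,\dots,\tau_k\in\mathbb R^+N$ with $\sigma_1\tau_1=\dots=\sigma_k\tau_k$.*
2. *For $r\in\mathbb RN$ and $\beta\in\mathbb R^+N$, there is $\sigma\in\mathbb R^+N$ with $r\sigma\in\beta\,\mathbb RN$.*

*Proof.* Part 1 follows by induction on $k$. For part 2, write $r=r_1-r_2$ with $r_1,r_2\in\mathbb R^+N$. Choose $\sigma_1\in\mathbb R^+N$ with $r_1\sigma_1\in\beta\,\mathbb RN$, and then $\sigma_2\in\mathbb R^+N$ with $r_2\sigma_1\sigma_2\in\beta\,\mathbb RN$. Take $\sigma=\sigma_1\sigma_2$. $\square$

**Lemma 2.** *Let $R$ be a right Noetherian ring, and let $J$ be the ideal generated by $a_1,\dots,a_m$. Suppose that, for each $i$, the equalities $a_iR=Ra_i$ and $a_iJ=Ja_i$ hold modulo the ideal generated by $a_1,\dots,a_{i-1}$. If $Y$ is a submodule of a finitely generated module $X$, then $Y\cap XJ^n\subseteq YJ$ for some $n$.*

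*Proof.* Choose a submodule $W\subseteq X$ maximal subject to $W\cap Y=YJ$. Then $(Y+W)/W$ is killed by $J$. It is also *essential* in $X/W$, meaning that it meets every nonzero submodule nontrivially. It suffices to show that a power of $J$ kills $X/W$.

We therefore prove the following by induction on $m$: if a finitely generated module $X$ has an essential submodule $L$ with $LJ=0$, then a power of $J$ kills $X$. The case $m=0$ is trivial.

Put $a=a_1$ and $X_k=\{x\in X:xa^k=0\}$. Since $aR=Ra$, both $X_k$ and $Xa^k$ are submodules. Choose $k\ge1$ with $X_k=X_{2k}$. Then $Xa^k\cap X_k=0$. As $L\subseteq X_k$ is essential, $Xa^k=0$, so $X=X_k$.

Now $X_1$ is a finitely generated module over $R/aR$ with essential submodule $L$. By induction, $X_1J^s=0$ for some $s$. For $x\in X_{j+1}$ we have $xa^j\in X_1$, so
$$xJ^sa^j=xa^jJ^s=0.$$
Thus $X_{j+1}J^s\subseteq X_j$, and $XJ^{sk}=0$. $\square$

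A **positive character** of $Q$ is a homomorphism $\xi$ from $Q$ to the multiplicative group $\mathbb R_{>0}$. We extend it to an algebra homomorphism $\mathbb RQ\to\mathbb R$.

**Lemma 3.** *Let $Q$ be finitely generated and nilpotent, let $\alpha,\beta\in\mathbb R^+Q$, and let $\xi$ be a positive character. There are $\gamma,\delta\in\mathbb RQ$ with $\alpha\gamma=\beta\delta$ and $\xi(\gamma),\xi(\delta)>0$.*

*Proof.* Put $R=\mathbb RQ$, and let $J$ be the kernel of $\xi:R\to\mathbb R$. We first check that Lemma 2 applies. The automorphism of $R$ given by $q\mapsto\xi(q)q$ carries $J$ to the augmentation ideal. Take an ascending central series of $Q$ with cyclic factors, generated by the images of $q_1,\dots,q_m$. The elements $q_i-1$ generate the augmentation ideal, and each is central modulo its predecessors, as required.

Let $X=R/\beta R$, let $\bar\alpha$ be the image of $\alpha$, and put $Y=\bar\alpha R$. Since $\xi(\beta)>0$, we have $\beta R+J=R$, so $X=XJ$. Lemma 2 gives $Y=YJ=\bar\alpha J$. Hence $\alpha(1-j)=\beta\delta$ for some $j\in J$ and $\delta\in R$. With $\gamma=1-j$, we have $\xi(\gamma)=1$ and $\xi(\delta)=\xi(\alpha)/\xi(\beta)>0$. $\square$

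**Lemma 4.** *Let $Q$ be finitely generated, torsion-free and nilpotent. Let $\chi:Q\to(\mathbb R,+)$ be a homomorphism whose kernel $N$ has positive common multiples. Let $\alpha,\beta\in\mathbb R^+Q$, and suppose that the maximum of $\chi$ on the support of each is $0$. Then*
$$\alpha(\gamma_0+\gamma')=\beta(\delta_0+\delta')$$
*for some $\gamma_0,\delta_0\in\mathbb R^+N$ and some $\gamma',\delta'\in\mathbb RQ$ supported in $\{\chi<0\}$.*

*Proof.* Let $x_1,\dots,x_m$ be the elements of the supports of $\alpha$ and $\beta$ that lie outside $N$. Thus $\chi(x_i)<0$. Let $\Gamma_i$ be the monoid generated by $N$ and $x_1,\dots,x_i$, and let $R_i\subseteq\mathbb RQ$ be its linear span. Each $\Gamma_i$ is a union of cosets of $N$. Since $Q/N$ is abelian, $\Gamma_i$ is invariant under conjugation by $Q$.

It follows that $R_{i+1}$ is a quotient of a skew polynomial ring over $R_i$, twisted by an automorphism. By the Hilbert basis theorem for such rings, $R=R_m$ is right Noetherian.

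Let $J$ be the span of $\Gamma_m\setminus N$. Then $R=\mathbb RN\oplus J$, and $J$ is the ideal generated by the $x_i$. Conjugation invariance gives $x_iR=Rx_i$ and $x_iJ=Jx_i$, so Lemma 2 applies. Let $\pi:R\to\mathbb RN$ be the ring homomorphism with kernel $J$ that fixes $\mathbb RN$. Note that $\pi(\alpha),\pi(\beta)\in\mathbb R^+N$.

*Claim. For $n\ge0$ and $y\in J^n$, there is $\sigma\in\mathbb R^+N$ with $y\sigma\in\beta R+J^{n+1}$.*

Write $y=\sum_k r_ku_k$, where $r_k\in R$ and each $u_k$ is a product of $n$ of the $x_i$. By Lemma 1(2), there is $\sigma_k\in\mathbb R^+N$ with $\pi(r_k)\sigma_k\in\pi(\beta)\mathbb RN$. Hence $r_k\sigma_k\in\beta R+J$. The elements $u_k^{-1}\sigma_ku_k$ lie in $\mathbb R^+N$. By Lemma 1(1), they have a common multiple $\sigma=u_k^{-1}\sigma_ku_k\tau_k$ with $\tau_k\in\mathbb R^+N$. Then
$$y\sigma=\sum_k(r_k\sigma_k)u_k\tau_k\in\beta R+J^{n+1},$$
which proves the claim.

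Put $X=R/\beta R$ and $Y=\bar\alpha R$, and take $n$ from Lemma 2. Applying the claim $n$ times, we find $\sigma\in\mathbb R^+N$ with $\alpha\sigma\in\beta R+J^n$. Thus $\bar\alpha\sigma\in Y\cap XJ^n\subseteq\bar\alpha J$, so
$$\alpha(\sigma-j)=\beta r\qquad\text{for some }j\in J,\ r\in R. \tag{2}$$

It remains to make the leading part of $r$ positive. Choose $\sigma',\tau\in\mathbb R^+N$ with $\pi(\alpha)\sigma\sigma'=\pi(\beta)\tau$. Applying $\pi$ to (2) gives $\pi(\beta)\pi(r)\sigma'=\pi(\beta)\tau$. Since $\mathbb RN$ has no zero divisors, $\pi(r)\sigma'=\tau$. Multiplying (2) on the right by $\sigma'$ proves the lemma, with $\gamma_0=\sigma\sigma'$ and $\delta_0=\tau$. $\square$

### A.2 A Finiteness Lemma

Let $I$ be a finite set, and let $Q$ act on $\Omega=I\times Q$ by $(i,p)q=(i,pq)$. A **domination relation** is a relation $F\vdash\omega$ between finite subsets and points of $\Omega$ with three properties:

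- **Reflexivity:** if $\omega\in F$, then $F\vdash\omega$.
- **Transitivity:** if $F\vdash\omega$, and $F'\vdash\nu$ for all $\nu\in F$, then $F'\vdash\omega$.
- **Invariance:** if $F\vdash\omega$, then $Fq\vdash\omega q$ for all $q\in Q$.

The first two imply that enlarging $F$ preserves domination.

**Lemma 5.** *Let $Q$ be finitely generated and nilpotent, and let $\vdash$ be a domination relation satisfying the following condition.*

> **(D)** *For every nonzero homomorphism $\chi:Q\to\mathbb R$ and every $i\in I$, some finite subset of $I\times\{\chi<0\}$ dominates $(i,1)$.*

*Then a single finite set dominates every point of $\Omega$.*

*Proof.* We use induction on the nilpotency class $d$.

**Case 1: $Q$ is abelian.** Let $p:Q\to\mathbb Z^r$ be a surjective homomorphism with finite kernel. If $r=0$, then $\Omega$ is finite and we are done. Otherwise, (D) and compactness of the unit sphere in $\mathbb R^r$ give constants $\varepsilon,K>0$ with the following property. For each $i$ and each unit vector $v$, there is $F\vdash(i,1)$ such that
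$$\langle v,p(f)\rangle\le-\varepsilon\quad\text{and}\quad\|p(f)\|\le K\qquad\text{for all }(j,f)\in F.$$

Put $\rho_0=(K^2+1)/(2\varepsilon)$. Given $(i,q)$ with $\rho=\|p(q)\|>\rho_0$, choose $F$ for $v=p(q)/\rho$. Then $Fq\vdash(i,q)$, and every $(j,f)\in F$ satisfies
$$\|p(fq)\|^2\le\rho^2-2\varepsilon\rho+K^2\le\rho^2-1.$$
By induction on the integer $\|p(q)\|^2$, the finite set $\{(i,q):\|p(q)\|\le\rho_0\}$ dominates every point.

**Case 2: $d\ge2$.** Let $Q=Q_1\supseteq Q_2\supseteq\cdots$ be the lower central series, and put $Z=Q_d$. On $I\times(Q/Z)$, say that $\bar F$ dominates $\bar\omega$ if each lift of $\bar\omega$ is dominated by a finite subset of the preimage of $\bar F$. By invariance, it is enough to check one lift. This is a domination relation satisfying (D).

By induction, there is a finite set $B\subseteq\Omega$ such that every point of $\Omega$ is dominated by a finite subset of $BZ$. We may assume that $B$ meets each $Z$-orbit at most once, and so identify $BZ$ with $B\times Z$. We will verify (D) for the restriction of $\vdash$ to $B\times Z$, with acting group $Z$. Case 1 then gives a finite set dominating all of $BZ$, and hence all of $\Omega$.

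Let $\psi:Z\to\mathbb R$ be a nonzero homomorphism. Choose $x\in Q$ and $y\in Q_{d-1}$ with $\psi([x,y])<0$. This is possible because such commutators generate $Z$ and $[x^{-1},y]=[x,y]^{-1}$.

For $b\in B$ and $s\in\{x^{\pm1},y^{\pm1}\}$, the point $bs^{-1}$ is dominated by a finite subset of $BZ$. So there is one finite nonempty set $E\subseteq Z$ such that $BEs\vdash b$ for all these $b$ and $s$. Since $E$ is central, invariance and transitivity give
$$BE^k s_1\cdots s_k\vdash b$$
for every word $s_1\cdots s_k$ in $x^{\pm1},y^{\pm1}$.

Apply this to the word $[x^n,y^n]$, which has length $4n$ and equals $[x,y]^{n^2}$. On $E^{4n}[x,y]^{n^2}$, the function $\psi$ is at most
$$4n\max_E\psi+n^2\psi([x,y]).$$
This is negative for large $n$, which verifies (D). $\square$

### A.3 A Positive Eigenfunctional

Let $C$ be a convex cone containing $0$ in a real vector space $M$. An element $e\in C$ is an **order unit** if for every $m\in M$ there is $\lambda>0$ with $\lambda e\pm m\in C$.

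**Lemma 6.** *Let a finitely generated nilpotent group $Q$ act linearly on $M$, preserving $C$. Suppose that $C$ has an order unit $e$ with $-e\notin C$. Then there are a nonzero linear functional $\varphi$, nonnegative on $C$, and a positive character $\xi$ such that $\varphi(mq)=\xi(q)\varphi(m)$ for all $m\in M$ and $q\in Q$.*

*Proof.* Let $C^*$ be the cone of linear functionals that are nonnegative on $C$, with the topology of pointwise convergence. Since $e$ is an order unit, every nonzero $\varphi\in C^*$ has $\varphi(e)>0$, and
$$K=\{\varphi\in C^*:\varphi(e)=1\}$$
is compact and convex. Since $-e\notin C$, the sublinear function $m\mapsto\inf\{\lambda\in\mathbb R:\lambda e-m\in C\}$ is finite. By the Hahn–Banach theorem, it bounds some linear functional from above, and any such functional lies in $K$. So $K\ne\varnothing$.

The group acts on $C^*$ by $(q\varphi)(m)=\varphi(mq)$. Let $D\subseteq C^*$ be a nonzero closed convex cone preserved by $q$. By the Schauder–Tychonoff theorem, the continuous map $\varphi\mapsto q\varphi/(q\varphi)(e)$ has a fixed point in $D\cap K$. Hence, for some $\lambda>0$, the closed convex cone
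$$D(q,\lambda)=\{\varphi\in D:q\varphi=\lambda\varphi\}$$
is nonzero.

Let $d$ be the class of $Q$. For $k=d+1,d,\dots,2$, we construct a nonzero closed $Q$-invariant convex cone $D_k\subseteq C^*$ on which the lower central term $Q_k$ acts trivially. Start with $D_{d+1}=C^*$.

Given $D_{k+1}$, consider $z=[x,y]$ with $x\in Q$ and $y\in Q_{k-1}$, and choose $\lambda>0$ with $D_{k+1}(z,\lambda)$ nonzero. This cone is $Q$-invariant, because $z$ is central modulo $Q_{k+1}$. Since $e$ is an order unit, there is $\Lambda$ such that
$$(s\varphi)(e)\le\Lambda\varphi(e)\qquad\text{for all }\varphi\in C^*\text{ and }s\in\{x^{\pm1},y^{\pm1}\}.$$
On $D_{k+1}$, the elements $z^{\pm n^2}$ act as the words $[x^n,y^n]^{\pm1}$ of length $4n$. Thus $\lambda^{\pm n^2}\le\Lambda^{4n}$ for all $n$, and $\lambda=1$. Finitely many such commutators generate $Q_k$ modulo $Q_{k+1}$. Treating them in turn gives $D_k$.

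On $D_2$, the elements of $Q$ commute. Passing to a cone $D(q,\lambda)$ for each generator $q$ in turn gives a common eigenvector. Its eigenvalues define $\xi$. $\square$

### A.4 Completion of the Proof

*Proof of Theorem 1.* Fix $\alpha,\beta\in\mathbb R^+Q$. Passing to the subgroup generated by their supports, we may assume that $Q$ is finitely generated.

We may also assume that $Q$ is torsion-free. Indeed, let $T$ be its torsion subgroup and put $\tau=\sum_{t\in T}t$. For $r\in\mathbb RQ$, the element $r\tau$ depends only on the image of $r$ in $\mathbb R[Q/T]$. So if $\gamma,\delta\in\mathbb R^+Q$ lift a solution for $Q/T$, then $\alpha\gamma\tau=\beta\delta\tau$.

We now use induction on the Hirsch length, the trivial group being clear. The kernel of every nonzero homomorphism $Q\to\mathbb R$ has smaller Hirsch length, and so has positive common multiples.

Suppose that $\alpha\gamma=\beta\delta$ has no solution in $\mathbb R^+Q$. Put $\Omega=\{1,2\}\times Q$ and
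$$e_{(1,q)}=\alpha q,\qquad e_{(2,q)}=-\beta q.$$
Let $M\subseteq\mathbb RQ$ be the span of these elements, and let $C$ be the cone of their nonnegative combinations. Both are invariant under right multiplication by $Q$.

No nontrivial nonnegative combination of the $e_\omega$ is zero. Such a combination would give $\alpha\gamma=\beta\delta$ with $\gamma,\delta$ nonnegative and not both zero, and comparing sums of coefficients would show that neither is zero.

Define a domination relation by
$$F\vdash\omega\quad\iff\quad\lambda\sum_{\nu\in F}e_\nu-e_\omega\in C\ \text{ for some }\lambda>0.$$

We verify (D). Let $\chi:Q\to\mathbb R$ be a nonzero homomorphism. Choose $p_1$ in the support of $\alpha$ and $p_2$ in the support of $\beta$, each maximizing $\chi$ on that support. Give $(i,q)$ the height $h(i,q)=\chi(p_iq)$. Lemma 4, applied to $\alpha p_1^{-1}$ and $\beta p_2^{-1}$, gives
$$\alpha p_1^{-1}\gamma_0-\beta p_2^{-1}\delta_0=-\alpha p_1^{-1}\gamma'+\beta p_2^{-1}\delta'. \tag{3}$$
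The left side is a combination, with positive coefficients, of elements $e_\omega$ with $h(\omega)=0$. It involves points from both $Q$-orbits in $\Omega$. The right side is a real combination of elements $e_\nu$, where $\nu$ ranges over a finite set $F$ on which $h<0$.

By (3), $F$ dominates every point occurring on the left. By invariance, there is therefore $\varepsilon>0$ such that every $\omega\in\Omega$ is dominated by a finite set on which $h\le h(\omega)-\varepsilon$. Iterating, we can dominate $\omega$ by finite sets of arbitrarily low height. Since $h(i,q)-\chi(q)$ is bounded, (D) follows.

Lemma 5 now gives a finite set $B$, which we may take nonempty, that dominates every point of $\Omega$. Then $e=\sum_{\nu\in B}e_\nu$ is an order unit for $C$. Also $-e\notin C$, since otherwise a nontrivial nonnegative combination would vanish.

Take $\varphi$ and $\xi$ from Lemma 6, and then $\gamma,\delta$ from Lemma 3. Applying $\varphi$ to $\alpha\gamma=\beta\delta$ gives
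$$\xi(\gamma)\varphi(\alpha)=\xi(\delta)\varphi(\beta).$$
Here $\xi(\gamma),\xi(\delta)>0$, while $\varphi(\alpha)\ge0\ge\varphi(\beta)$. Hence $\varphi(\alpha)=\varphi(\beta)=0$. It follows that $\varphi$ vanishes on every $e_\omega$, and so on $M$. This is a contradiction.

Finally, suppose that $\alpha,\beta$ have integer coefficients, and fix the supports of a solution. The equation $\alpha\gamma=\beta\delta$ is then a finite homogeneous rational linear system with a strictly positive real solution. Rational solutions are dense among the real ones, so there is a strictly positive rational solution. Clearing denominators finishes the proof. $\square$

## B Proof of Theorem 2

*Proof.* Suppose that $b,c\in S(a)$ and $S(b)\cap S(c)=\varnothing$. Pass to the subgroup generated by $a$ and the conjugating elements used to express $b$ and $c$. We may thus assume that $G$ is finitely generated and abelian-by-nilpotent.

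Put $w=c^{-1}b$. The cone generated by $b$ and $c^{-1}$ omits $w^{-1}$. Otherwise $1=ww^{-1}$ would lie in $S(c^{-1})S(b)$, and $S(b)$ would meet $S(c)$. By Zorn's lemma, choose a cone $P$ maximal among those that contain $b$ and $c^{-1}$ and omit $w^{-1}$.

Replace $G$ by $G/(P\cap P^{-1})$. Then $P$ retains its maximality and defines a partial order with
$$c\le1\le b,\qquad w>1.$$
If $x\notin P$, maximality gives $w^{-1}\in P\,S(x)$. Applying this also to inverses, we obtain:
$$\begin{aligned}x\not\ge1&\implies\text{some element of }S(x)\text{ is }\le w^{-1},\\ x\not\le1&\implies\text{some element of }S(x)\text{ is }\ge w.\end{aligned} \tag{4}$$

Choose an abelian normal subgroup with nilpotent quotient, and enlarge it to a maximal abelian normal subgroup $A$. Put $Q=G/A$. Then $A$ is its own centralizer. Otherwise $C_G(A)/A$ would be a nontrivial normal subgroup of the nilpotent group $Q$. It would contain a nontrivial central element $xA$, and $\langle x,A\rangle$ would be a larger abelian normal subgroup.

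**Step 1: $A$ is totally ordered, and $a\notin A$.**

Let $t\in A$, and suppose that $s,s'\in S(t)$ satisfy $s\ge1\ge s'$. Write $s=t^\alpha$ and $s'=t^\beta$. By Theorem 1, $s^\gamma=(s')^\delta$ for some $\gamma,\delta\in\mathbb R^+Q$ with integer coefficients. This element is both $\ge1$ and $\le1$, so it equals $1$. A product of elements $\ge1$ equals $1$ only if every factor does, and likewise for elements $\le1$. Hence $s=s'=1$.

By (4), no element of $A$ is therefore incomparable with $1$. Moreover $a\notin A$, because $b\ge1\ge c$ and $b\ne c$.

**Step 2: If $N\ne1$ is normal in $G$ and $v$ is a product of conjugates of $b$, then $N$ contains an element $>v$.**

The subgroup $N$ contains an element $x\not\le1$. By (4), it contains some $y\ge w$. Since $w\ge b$, we have $y^g\ge b^g$ for all $g$. If $v=b^{g_1}\cdots b^{g_k}$, then
$$y^{g_1}\cdots y^{g_k}\,y\ge vw>v.$$

**Step 3: $b\in A$.**

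For $x\in G$, put $K(x)=\{[x,t]:t\in A\}$. This is a subgroup of $A$ that depends only on the coset $xA$. In additive notation it is $A(x-1)$. The identity $xy-1=x(y-1)+(x-1)$ shows that
$$K(xy)\subseteq K(x)K(y),\qquad\text{and also}\qquad K(x^{-1})=K(x).$$

Let $N$ be the subgroup generated by all the $K(b^g)$, which is normal in $G$. The subgroup of $Q$ generated by the images of the $b^g$ is finitely generated, so it is generated by the images of some $b^{g_1},\dots,b^{g_k}$. Hence
$$N=K(b^{g_1})\cdots K(b^{g_k}).$$

For $t\in A$, we have $[b^g,t]=(b^g)^{-1}b^{gt}\ge(b^g)^{-1}$. Since $K(b^g)$ is closed under inverses, all its elements are $\le b^g$. Thus every element of $N$ is $\le b^{g_1}\cdots b^{g_k}$. By Step 2, $N=1$. So $b$ centralizes $A$, and $b\in A$.

**Step 4: $a\in A$.**

By Step 3, a product of conjugates of $aA$ is trivial in $Q$. The quotient of $Q$ by its torsion subgroup is orderable, so $aA$ has finite order. Conjugation by $a$ is therefore an order-preserving permutation of finite order of the totally ordered set $A$. Such a permutation is the identity. Thus $a$ centralizes $A$, and $a\in A$.

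This contradicts Step 1. $\square$

## C Proofs of Theorem 3 and Corollary 2

*Proof of Theorem 3.* The deduction from (O) is Ohnishi's argument, which we include for completeness.

Let $P_0$ be the cone of a preorder, and let $U=P_0\setminus P_0^{-1}$ be its set of strictly positive elements. Choose a cone $P\supseteq P_0$ maximal subject to $P\cap U^{-1}=\varnothing$. Its preorder $\le$ extends the given one.

Suppose that neither $a$ nor $a^{-1}$ lies in $P$. By maximality, both $P\,S(a)$ and $P\,S(a^{-1})$ meet $U^{-1}$. So there are $b,c\in S(a)$ and $u\in U$ with $b\ge1$ and $c\le u^{-1}\le1$. By Theorem 2, there is $x\in S(b)\cap S(c)$. Then, for some $g$,
$$1\le x\le c^g\le(u^{-1})^g.$$
This gives $u^{-1}\in P$, a contradiction. Hence $\le$ is total.

For the equivalences, (1) implies (2) by extending the trivial partial order. Also (2) implies (3), since products of conjugates of $a$ have the sign of $a$.

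Assume (3), and extend a given partial order to a maximal partial order $\le$ with cone $P$. Suppose that $a$ is incomparable with $1$. The cone $P\cup P\,S(a)$ is then not antisymmetric, which forces $1\in P\,S(a)$. Since $1\notin S(a)$, some $c\in S(a)$ satisfies $c<1$. The same argument for $a^{-1}$ gives $b\in S(a)$ with $b>1$. An element of $S(b)\cap S(c)$ would be both $>1$ and $<1$, so Theorem 2 gives a contradiction. Thus $\le$ is total, and (1) holds. $\square$

*Proof of Corollary 2.* If some $y\in S(x)$ satisfies $y>1$, then $x$ is strictly positive in every total extension, because $x$ and $y$ have the same sign there.

Conversely, suppose there is no such $y$. We may assume $x\ne1$. Then $1\notin S(x)$, so $S(x)$ is disjoint from the cone $P$ of $\le$. Hence $1\notin P\,S(x^{-1})$, and $P\cup P\,S(x^{-1})$ is the cone of a partial order. By Theorem 3, it extends to a total order, in which $x<1$. $\square$
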